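\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Tilings associated to linear mod one transformations with Pisot slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta$ be a Pisot unit. We prove that, apart from finitely many $\beta$ in each degree,
the Rauzy fractals of the transformation $x\mapsto\pm\beta x+\alpha \bmod 1$ form a tiling
for every $\alpha$ and for both signs. This applies in particular to the symmetric
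$\beta$-expansions. The underlying coincidence property is proved for non-units as well.
\end{abstract}

\maketitle

\section{Introduction}

G.~Rauzy~\cite{Rau} and W.~Thurston~\cite{Thu} used the greedy expansions in a Pisot unit base
$\beta$ of degree $d$ to construct a family of fractal subsets of $\R^{d-1}$.
S.~Akiyama~\cite{Aki} translated the tiling property of this family into an arithmetic condition,
and M.~Barge~\cite{Bar} established that condition for every Pisot number.

The greedy transformation is one member of the family
\begin{equation}\label{eq:T}
 T\colon[l,l+1)\to[l,l+1),\quad x\mapsto bx-\lfloor bx-l\rfloor
 \qquad(b=\pm\beta,\ l\in\R).
\end{equation}
Up to a translation, these are the maps $x\mapsto\pm\beta x+\alpha\bmod1$.
They include the symmetric $\beta$-transformation of S.~Akiyama and K.~Scheicher~\cite{AS}
($b=\beta$, $l=-\frac12$) and the $(-\beta)$-transformation of S.~Ito and T.~Sadahiro~\cite{IS}
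($b=-\beta$, $l=-\frac{\beta}{\beta+1}$).

Barge's theorem does not hold for the whole family. C.~Kalle and W.~Steiner~\cite{KS} developed
the theory of multiple tilings for positive slopes and found two bases in which the symmetric
expansions cover the plane twice. T.~Hejda~\cite{Hej} proved that the covering degree is $d-1$
for the $d$-Bonacci number, and asked what happens for $\beta>2$ \cite[Problem~4]{Hej}.
To our knowledge, the positive results for non-greedy expansions concern individual bases and
special families, such as those with a finiteness property \cite{AS,KS,KSV}.
The recently announced proofs of the Pisot substitution conjecture (see \cite[Remark~1.1]{BMNST})
do not answer the question: that conjecture is about irreducible substitutions, and the
substitution attached to $T$, when there is one, is in general reducible.

We show that in each degree only finitely many bases can fail, whatever the parameter and the sign.
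The same absolute constant $C_0$ serves in all three theorems.

\begin{theorem}\label{thm:tiling}
Let $\beta$ be a Pisot unit of degree $d\ge2$ with $\beta\ge\exp(C_0d^3)$.
Then every transformation \eqref{eq:T} induces a tiling of $\R^{d-1}$.
In particular, the symmetric $\beta$-expansions induce a tiling for all but finitely many
Pisot units of each degree.
\end{theorem}

There is no assumption on the position of the conjugates in the unit disc, and $T$ need not have
a Markov partition. We also obtain a periodic tiling:

\begin{theorem}\label{thm:torus}
For $\beta$ and $T$ as in Theorem~\ref{thm:tiling}, the natural extension domain $\widehat X$
tiles $\R^d$ by the lattice $\Lambda\simeq\Z[\beta]$ (both are defined in
Section~\ref{sect:pre}). The two-sided orbits of $T$ code the automorphism of $\R^d/\Lambda$ given
by multiplication by $b$, and almost every point has exactly one code.
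\end{theorem}

Both results come from the following coincidence property, in which $T$ is extended to $\R$
with period~$1$.

\begin{theorem}\label{thm:coin}
Let $\beta$ be a Pisot number of degree $d\ge2$, not necessarily a unit, with
$\beta\ge\exp(C_0d^3)$. Let $T$ be given by \eqref{eq:T} and let $u\in\Z[\beta]$.
Then for almost every $x$ there is $n$ such that $T^n(x+u)=T^n(x)$.
\end{theorem}

Our bound depends on $d$, so we do not settle Hejda's problem for every $\beta>2$.

The proof is spectral. A failure of coincidence produces a non-zero solution of a twisted linear
recursion, subject to linear constraints. The recursion is a form of the Fourier matrix cocycle,
or spectral cocycle \cite{BG,BS}. We steer the twisting character to the trivial one, where the
constraints force a certain limit to vanish. As in the work of J.~Lagarias and Y.~Wang~\cite{LW}
on self-affine tiles, the difficulty is that the steering may run into zeros of a Dirichlet kernel.
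To get past them, we deform the character in the complex direction of the largest conjugate of $b$
inside the unit disc. Since the constraints are algebraic, the limit must vanish to a high order
in this direction. A count of zeros shows that it cannot.

Section~\ref{sect:pre} fixes the notation, Section~\ref{sect:proofs} contains the proofs, and
Section~\ref{sect:problems} lists what remains open.

\section{Preliminaries}\label{sect:pre}

\subsection{Pisot numbers}

Let $\beta>2$ be a Pisot number of degree $d\ge2$ and let $b=\pm\beta$.
Let $b_1,\dots,b_{d-1}$ be the other conjugates of $b$, with $b_1$ of the largest modulus.
We write $u'$ for the image of $u\in\Q(\beta)$ under $b\mapsto b_1$, and we put
\[
 \lambda=\log\beta,\qquad \rho=|b_1|<1,\qquad h=\frac1{1-\rho},\qquad
 G(X)=\prod_{j=1}^{d-1}(X-b_j).
\]
The minimal polynomial of $b$ is $(X-b)G(X)$. The moduli of the coefficients of $G$ have sum at most
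$(1+\rho)^{d-1}\le2^{d-1}$. The non-zero algebraic integer $1-\rho^2$ has at most $d^2$ conjugates,
each of modulus at most $1+\beta^2$. Hence
\begin{equation}\label{eq:liouville}
 \log h\le3d^2\lambda .
\end{equation}

Let $\Phi\colon\Q(\beta)\to\R^{d-1}$ collect the embeddings $b\mapsto b_j$, with one embedding from
each complex conjugate pair. Products in $\R^{d-1}$ are taken embedding by embedding.
The set $\Lambda=\{(u,\Phi(u)):u\in\Z[\beta]\}$ is a lattice in $\R^d$.
We put $\Gamma=\Z[\beta,\beta^{-1}]$.

We use $\ee(x)=e^{2\pi ix}$, $\sinc x=\sin(\pi x)/(\pi x)$ and $\|x\|=\dist(x,\Z)$.
The length of an interval $K$ is $|K|$.

\subsection{$\beta$-expansions}\label{sect:beta}

Put $I=[l,l+1)$. The \emph{digit} of $x\in I$ is the integer $bx-Tx$.
A \emph{cylinder} of rank $k$ is a non-empty set of points of $I$ whose first $k$ iterates
$x,\dots,T^{k-1}x$ have prescribed digits. It is a point or an interval of length at most
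$\beta^{-k}$, and it is \emph{full} if its length is $\beta^{-k}$.

For $x,y\in\R$ we write $x\sim y$ if $T^nx=T^ny$ for some $n\ge1$. Equivalent points differ by an
element of $\Gamma$. Let $a_{\max}$ bound the moduli of the digits. Let $U$ be the finite set of
$u\in\Z[\beta]\cap(-1,1)$ whose other conjugates have modulus at most $2a_{\max}h+1$.
At each step, the difference of two orbits is multiplied by $b$ and changed by an integer of modulus
at most $2a_{\max}$. Hence, for every $\gamma\in\Gamma$,
\begin{equation}\label{eq:U}
 T^n(x+\gamma)-T^nx\in U\quad\text{for all $x$ and all $n\ge n(\gamma)$.}
\end{equation}
For the same reason, every point of $\Q(\beta)$ has a finite orbit.

Our main task is to prove the following property:
\begin{itemize}
\item[(C)] for every $u\in\Z[\beta]$, every interval has a subinterval on which $x\sim x+u$.
\end{itemize}
The function $T^n(x+u)-T^nx$ is piecewise constant. So, inside a given interval, the set where
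$x\sim x+u$ is either countable or contains an interval on which a single $n$ works.
Translation by $1/(b-1)$ conjugates the maps with parameters $l$ and $l+1/(b-1)$, and therefore
preserves~(C).

\subsection{Rauzy fractals}

Suppose that $\beta$ is a unit. A \emph{past} of $x\in I$ is a sequence $x_0=x,x_1,x_2,\dots$ in $I$
with $Tx_k=x_{k-1}$. Its digits are $a_k=bx_k-x_{k-1}$. Let $\DD(x)$ be the set of the sums
$\sum_{k\ge1}a_k\Phi(b^{k-1})$ over all pasts of $x$. Since $T$ is onto and finite-to-one,
these sets are non-empty and compact. They are uniformly bounded. For $t\in\R$, the
\emph{Rauzy fractals} are
\[
 \RR_t(u)=\Phi(u)+\DD(t+u)\qquad(u\in\Z[\beta],\ t+u\in I).
\]
For $t=0$ this is the usual tile $\lim_n\Phi(b^nT^{-n}u)$.
For each $t$ the family is locally finite. We say that $T$ \emph{induces a tiling} if, for every $t$,
the family covers $\R^{d-1}$ and distinct members meet in null sets.
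The \emph{natural extension domain} is the Borel set
\[
 \widehat X=\{(x,-y):x\in I,\ y\in\DD(x)\}.
\]

\section{Proofs}\label{sect:proofs}

We assume throughout that $\lambda\ge C_0d^3$. The letters $C$ and $c$ denote positive absolute
constants that may change from line to line. The constant $C_0$ is chosen last, so $\lambda$ is
as large as we need.

Lemma~\ref{lem:cyl} is a counting statement. In Lemmas~\ref{lem:markov}--\ref{lem:wave} we turn a
failure of (C) into a solution of a linear recursion, which we estimate in Lemmas~\ref{lem:step}
and~\ref{lem:tail}. Lemmas~\ref{lem:run} and~\ref{lem:jet} construct the complex deformation, and
Lemma~\ref{lem:zeros} counts zeros. The steering is done in Lemmas~\ref{lem:land}
and~\ref{lem:steer}. The three theorems are proved after that.

\begin{lemma}\label{lem:cyl}
Let $J\subset I$ be an interval. Almost every orbit visits $J$ infinitely often. The number of
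cylinders of rank $k$ containing a point $x$ with $x,\dots,T^{k-1}x\notin J$ is $o(\beta^k)$.
\end{lemma}

\begin{proof}
A cylinder contains at most two non-full cylinders of the next rank. So, in a given cylinder, the
points whose next $j$ cylinders are all non-full have measure at most $(2/\beta)^j$.
Hence almost every point lies in full cylinders of arbitrarily large rank.
In particular, $J$ contains a full cylinder, whose digit word $\mathbf w$ has some length $m$.

In every full cylinder, the points whose expansion contains $\mathbf w$ have proportion at least
$\beta^{-m}$. By Lebesgue's density theorem, the points whose expansion avoids $\mathbf w$ form a
null set. This proves the first claim, since preimages of null sets are null.
Let $n_k$ count the cylinders of rank $k$ whose word avoids $\mathbf w$, and let $n_k'$ count the full
ones among them. Then $n_k'=o(\beta^k)$ and $n_{k+1}\le n'_{k+1}+2n_k$, so $n_k=o(\beta^k)$.
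\end{proof}

\begin{lemma}\label{lem:markov}
If \textup{(C)} fails for some $l\in\R$, then it fails for some $l\in\Q(\beta)$ with
$|l+\frac12|\le\frac1{\beta-1}$, and the same $b$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of pairs $(x,u)$, with $u\in\Z[\beta]$, such that $y,y+u\in I$ and
$y\not\sim y+u$ for all but countably many $y$ near $x$. It is non-empty, and $u\ne0$ on it.
As in \eqref{eq:U}, each $u$ lies in a finite set that is closed under all the maps
$v\mapsto T(x+v)-Tx$. We restrict the second coordinate to such a set, keeping $\mathcal W$ non-empty.

Call $(x,u)$ a break point if $Tx=l$ or $T(x+u)=l$. There are finitely many break points.
They cut the components of $\mathcal W$, which are open intervals, into pieces.
The map $(x,u)\mapsto(Tx,T(x+u)-Tx)$ sends each piece affinely into a component, stretching it
by $\beta$. Choose $\delta>0$ smaller than the length of some component, and smaller than the lengths
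of all pieces of the components that contain a break point. The components of length at least
$\delta$ form a finite non-empty family, and each of their pieces is mapped into a member of the family.

This situation is described by finitely many conditions. Each member $(p,q)\times\{u\}$ satisfies
$l\le p,p+u$ and $q,q+u\le l+1$, and it has a subdivision $p=p_0<\dots<p_k=q$. For each $i$ there are
integers $a,\tilde a$ and a member $(\tilde p,\tilde q)\times\{bu+a-\tilde a\}$ such that
$b\,(p_{i-1},p_i)-a\subset(\tilde p,\tilde q)$.
Keep the integers and the numbers $u$ fixed. The conditions are then linear inequalities over
$\Q(\beta)$ in $l$ and the subdivision points. They have a real solution, so by Fourier--Motzkin
elimination they have a solution in $\Q(\beta)$.

For the new value of $l$, the conditions force the digits of $x$ and $x+u$ on the piece to be $a$ and
$\tilde a$. So all but countably many pairs stay in the family forever, and (C) fails.
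Finally we translate $l$ by a multiple of $1/(b-1)$.
\end{proof}

From here until the end of Lemma~\ref{lem:steer}, we suppose that (C) fails and that $l$ is as in
Lemma~\ref{lem:markov}. The number $r$ below plays the role of the coincidence rank of
M.~Barge and J.~Kwapisz~\cite{BK}.

\begin{lemma}\label{lem:classes}
There are $r\ge2$, a set $A\subset\Z[\beta]$ with $r$ elements, and an interval $J$ with rational
endpoints, with the following properties. For almost every $t\in\R$, the coset $t+\Gamma$ consists of
exactly $r$ classes of $\sim$. For almost every $t\in J$, the points of $t+A$ represent these classes.
\end{lemma}

\begin{proof}
Consider the pairs $(A,J)$ such that the points of $t+A$ are pairwise inequivalent for all but
countably many $t\in J$. There is one with $\#A=2$, and always $\#A\le\#U$ by \eqref{eq:U}.
Take $r=\#A$ maximal. We may assume that $0\in A$ and $J\subset I$. By maximality we can shrink $J$,
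once for each element of $U$, so that for $t\in J$ every point of $t+U$ is equivalent to a point
of $t+A$.

The map $T$ induces a bijection from the classes in $t+\Gamma$ to those in $Tt+\Gamma=bt+\Gamma$.
By Lemma~\ref{lem:cyl}, for almost every $t$ there are arbitrarily large $n$ such that $T^nt$ is a
non-exceptional point of $J$. Hence $t+\Gamma$ has at least $r$ classes.
Any finite subset of $t+\Gamma$ is mapped into $T^nt+U$ for large $n$, so there are at most $r$.
\end{proof}

We work with complex-valued additive functions $f$ of bounded intervals, ignoring endpoints. We put
\[
 F(f)=|f(I)|,\qquad M(f)=\sup_{K\subset I}|f(K)|,
\]
and abbreviate $F_n=F(f_n)$, $M_n=M(f_n)$. A \emph{wave} consists of a unitary character $\chi$ of the
discrete group $\Gamma$ and of additive functions $f_n$, $n\in\Z$, each given by the increments of a
continuous function, such that
\begin{align}
 f_n(K+1)&=\chi(b^n)f_n(K),\label{eq:W1}\\
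 f_{n+1}(K)&=f_n(bK)&&(K\subset I),\label{eq:W2}\\
 \sum_{\gamma\in A}\chi(-b^n\gamma)f_n(K+\gamma)&=0&&(K\subset J).\label{eq:W3}
\end{align}
We can shift the index of a wave by $m$, replacing $\chi$ by $\chi(b^m\,\cdot\,)$.
We can also \emph{twist} it by $t\in\R$: the character $\chi_t(u)=\chi(u)\ee(tu)$ and the
Stieltjes integrals $f_n^t(K)=\int_K\ee(b^ntx)\,df_n(x)$ again form a wave. Integration by parts gives
\begin{equation}\label{eq:twist}
 M(f_0^t-f_0)\le C|t|M_0 .
\end{equation}

\begin{lemma}\label{lem:wave}
There is a wave such that $M_0>0$ and $\beta^{-n/4}M_n$ is bounded for $n\le0$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of pairs $(t,\mathfrak c)$, where $\mathfrak c$ is a class in $t+\Gamma$.
An enumeration of $\Gamma$ identifies $Y$ with a Borel subset of $\R\times\Gamma$. We equip it with
Lebesgue measure in $t$ and counting measure in $\mathfrak c$. On $L^2(Y)$ define
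\[
 (\tau_\gamma v)(t,\mathfrak c)=v(t-\gamma,\mathfrak c),\qquad
 (\sigma v)(bt,T\mathfrak c)=v(t,\mathfrak c),
\]
where $T\mathfrak c$ is the image class. Then $\tau$ is a unitary representation of $\Gamma$,
the operator $\beta^{-1/2}\sigma$ is unitary, and $\sigma\tau_\gamma=\tau_{b\gamma}\sigma$. Put
\[
 v_K(t,\mathfrak c)=1_K(t)\bigl(1_{\mathfrak c}(t)-1/r\bigr).
\]
Then $\|v_K\|_2^2=(1-1/r)|K|>0$ and $v_{K+1}=\tau_1v_K$. Moreover $\sigma v_K=v_{bK}$ for $K\subset I$,
and $\sum_{\gamma\in A}\tau_{-\gamma}v_{K+\gamma}=0$ for $K\subset J$.

Project onto the closed span of the vectors $\tau_\gamma v_I$ and apply the spectral theorem.
This gives a contraction $\Psi$ from $L^2(Y)$ to $L^2$ of a non-zero finite measure on the characters,
with $\Psi v_I=1$ and $(\Psi\tau_\gamma v)(\chi)=\chi(\gamma)(\Psi v)(\chi)$.
For the countably many $K$ with endpoints in $\Q(\beta)$, put $f_n(K)=\Psi\sigma^nv_K$.
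For almost every $\chi$, these values satisfy \eqref{eq:W1}--\eqref{eq:W3}.
Since $\|f_n(K)\|_2^2\le\beta^n|K|$, the series $\sum_{n\le0}\beta^{-n/2}F_n^2$ converges almost
everywhere.

For $K\subset I$, the interval $bK$ consists of at most $\beta$ integer translates of $I$ and at most
two integer translates of subintervals of $I$. Iterate this decomposition $k$ times on the
subintervals. The sum of the moduli of the remaining terms has norm at most $2^k\beta^{(n-k)/2}$, which
tends to $0$. So almost everywhere
\[
 |f_n(K)|\le\beta\sum_{j\ge1}2^{j-1}F_{n-j}\qquad(K\subset I).
\]
Fix a character at which all these statements hold. Then $M_n$ satisfies the required bound.
If $K\subset I$ and $|K|<\beta^{-k}$, no translate of $I$ appears in the first $k$ steps, and so
$|f_n(K)|\le2^kM_{n-k}$. This tends to $0$ as $k\to\infty$. Hence $f_n$ extends by continuity to all
intervals, and the identities persist.
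\end{proof}

Let $V\subset\R$ be the smallest set that contains $l$, $b(l+1)$ and the endpoints of the intervals
$J+\gamma$, $\gamma\in A$, and that is closed under $T$ and under integer translations.
It is finite modulo $1$. If $K\subset I$ has its endpoints in $V$, then so has $bK$.
The next two lemmas hold both for additive functions of all subintervals of $I$, and for additive
functions of the subintervals with endpoints in $V$.

For such a function $f$ and $w\in\C$, extend $f$ by the rule $f(K+1)=\ee(w/b)f(K)$, and put
$(B_wf)(K)=f(bK)$ for $K\subset I$. In a wave, $f_{n+1}=B_wf_n$ whenever $\chi(b^n)=\ee(w/b)$.

\begin{lemma}\label{lem:step}
Let $|\re w|\le\beta/2$ and $|\im w|\le1$. Then
\begin{equation}\label{eq:upper}
 M(B_wf)\le C\Bigl(\frac{\beta F(f)}{1+|w|}+M(f)\Bigr).
\end{equation}
If moreover $0<\delta\le1$, $\dist(w,\Z\setminus\{0\})\ge\delta$ and
$(1+|w|)M(f)\le c\delta\beta F(f)$, then
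\begin{equation}\label{eq:lower}
 F(B_wf)\ge\frac{c\delta\beta F(f)}{1+|w|},\qquad M(B_wf)\le\frac C\delta F(B_wf).
\end{equation}
\end{lemma}

\begin{proof}
The endpoints of $bI$ are $\pm\beta/2+O(1)$. Decomposing $bK$ as above, we get
\[
 (B_wf)(K)=f(I)\sum_{j=j_0}^{j_1}\ee(jw/b)+O(M(f)),\qquad |j_0|,|j_1|\le\beta/2+C,
\]
with an absolute implied constant. The geometric sum is $O(\beta/(1+|w|))$, which gives
\eqref{eq:upper}. For $K=I$ the sum is $\beta\sinc w+O(1)$, because
$(\ee(\xi)-1)^{-1}=(2\pi i\xi)^{-1}+O(1)$ for $\xi=w/b$.
Now \eqref{eq:lower} follows from $|\sinc w|\ge c\delta/(1+|w|)$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $f_{n+1}=B_{w_n}f_n$ for $n\ge0$, where $w_n\in\C$, $|w_n|\le c$ and
$\Sigma=\sum_n|w_n|<\infty$. Then $\beta^{-n}M_n\le Ce^{C\Sigma}M_0$, and there is $a\in\C$ such that
$\beta^{-n}f_n(K)\to a|K|$ for every $K$. If $M_0\le c\beta F_0$, then $|a|\ge ce^{-C\Sigma}F_0$.
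\end{lemma}

\begin{proof}
Put $m_n=\sup_{K\subset I}\bigl|f_n(K)-f_n(I)|K|\bigr|\le2M_n$.
The pieces of $bK$ have total length $\beta|K|$, and all but two of them are translates of $I$. Hence
$f_{n+1}(K)=\beta f_n(I)(|K|+O(|w_n|))+O(m_n)$ for $K\subset I$. Therefore
\[
 |f_{n+1}(I)-\beta f_n(I)|+m_{n+1}\le C(\beta|w_n|F_n+m_n).
\]
So $\beta^{-n}(F_n+m_n)$ grows by a factor of at most $1+C|w_n|$ at each step, which gives the upper
bound. The same inequality then shows that $\sum\beta^{-n}m_n<\infty$ and that $\beta^{-n}f_n(I)$
converges. This gives the limit for $K\subset I$, and for all $K$ because $w_n\to0$.

For the last claim put $q_n=m_n/(\beta F_n)$. As long as $q_n\le2c$, we have
\[
 F_{n+1}\ge\beta F_n(1-C|w_n|-Cq_n)\ge\beta F_n/2,\qquad q_{n+1}\le C(|w_n|+q_n)/\beta .
\]
Thus $q_n\le2c$ for all $n$, and $\sum q_n\le C(1+\Sigma)$. We multiply the lower bounds for
$F_{n+1}/F_n$.
\end{proof}

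Let $\psi\colon\Z[\beta]\to\C^\times$ be any homomorphism, and let $f_0$ be an additive function of
the subintervals of $I$ with endpoints in $V$. Equations \eqref{eq:W1} and \eqref{eq:W2}, with $\psi$ in
place of $\chi$, define $f_n$ for $n\ge0$. Let $E(\psi)$ be the space of those $f_0$ for which
\eqref{eq:W3} holds with $K=J$ for all $n\ge0$.

This space is the kernel of a matrix with finitely many columns, whose entries are Laurent
polynomials in $\psi(1),\dots,\psi(b^{d-1})$. Let $\Delta$ be a minor of maximal size that is not
identically zero. If $\Delta(\chi)\ne0$, the rank is constant near $\chi$. By Cramer's rule, every
element of $E(\chi)$ then extends to a holomorphic family $f_0(\psi)\in E(\psi)$ for $\psi$ near $\chi$.

\begin{lemma}\label{lem:run}
We have $\rho\ge1/(2d)$. There is a wave with $\Delta(\chi)\ne0$ such that, for all large $n$,
\[
 0<M_n\le CF_n\qquad\text{and}\qquad\chi(b^n)=\ee(w_n/b)\ \text{ with }\ w_n\in[-0.51,0.51].
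\]
\end{lemma}

\begin{proof}
In the wave of Lemma~\ref{lem:wave}, some index satisfies $M_{n+1}>\beta^{1/5}M_n$. Shift it to $0$
and write $\chi(1)=\ee(w/b)$ with $|w|\le\beta/2$. By \eqref{eq:upper},
$0<(1+|w|)M_0\le C\beta^{4/5}F_0$. By \eqref{eq:twist}, a twist of size at most $(|w|+2)/\beta$
changes $f_0$ by at most $F_0/2$ on each subinterval of $I$. After twisting by $-w/b$ we may therefore
assume that $\chi(1)=1$, and that every twist with $|t|\le2/\beta$ satisfies
$0<M_0\le C\beta^{4/5}F_0$.

Choose real numbers $\theta_n$ with $\theta_0=0$ and $\ee(\theta_n)=\chi(b^n)$, and put
$\varepsilon_n=b\theta_n-\theta_{n+1}$. Once $\theta_n$ is chosen, $\varepsilon_n$ is determined
modulo $1$, and every representative is possible. Suppose that $|\varepsilon_n|\le1-2^{-d}$ for all
$n\ge0$. Put
\[
 x_n=\sum_{k\ge0}\varepsilon_{n+k}b^{-k-1},\qquad t=x_0,\qquad w_n=bx_n=\varepsilon_n+x_{n+1}.
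\]
Then $|x_n|\le2/\beta$ and $x_n=\theta_n+b^nt$, so $\chi_t(b^n)=\ee(w_n/b)$.
We apply \eqref{eq:lower} inductively to the twisted wave, with $\delta=2^{-d-1}$.
It gives $0<M_n\le C2^dF_n$ for $n\ge1$. If $|\varepsilon_n|\le\frac12$ we can take $\delta=\frac13$,
and then $M_{n+1}\le CF_{n+1}$.

First choose all $|\varepsilon_n|\le\frac12$. With $S$ the shift on sequences,
$G(S)\varepsilon=-(S-b)G(S)x$ is a sequence of integers. Suppose that it is eventually zero.
Then $x$ is eventually a bounded solution of the recurrence $(S-b)G(S)x=0$, so it decays
geometrically. By Lemma~\ref{lem:tail}, $\beta^{-n}f_n^t(K)\to a|K|$ with $a\ne0$.
But $\chi_t(b^n\gamma)\to1$ for $\gamma\in\Z[\beta]$, so \eqref{eq:W3} gives $r|J|a=0$, which is absurd.

Hence $G(S)\varepsilon$ has infinitely many terms of modulus at least $1$.
It follows that $(1+\rho)^{d-1}\ge2$, so $\rho\ge1/(2d)$. It also follows that
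$|\varepsilon_n|\ge2^{-d}$ for infinitely many $n$. At any one such $n$, we may replace
$\varepsilon_n$ by the other representative of modulus at most $1-2^{-d}$, and continue with
representatives of modulus at most $\frac12$. Since $t$ determines all $x_n$ and hence all
$\varepsilon_n$, this produces infinitely many values $t\in[-2/\beta,2/\beta]$.
The function $t\mapsto\Delta(\chi_t)$ is a non-zero exponential polynomial, so it is non-zero at one
of these values. We twist by that value.
\end{proof}

We now put $\nu=\lfloor\lambda/(4\log(1/\rho))\rfloor$. Since $\rho\ge1/(2d)$, we have
\begin{equation}\label{eq:nu}
 \log(1/\rho)\le\frac{2\log(2d)}h,\qquad \nu+1\ge\frac{h\lambda}{8\log(2d)} .
\end{equation}
We also fix a small absolute constant $c_1<1$, such that Lemma~\ref{lem:tail} applies when
$|w_n|\le2c_1$ and such that the next proof works.

\begin{lemma}\label{lem:jet}
There is a unitary character $\chi$ with $\chi(b^n)=\ee(x_n)$ and $|x_n|\le1/\beta$ for $n\ge1$,
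which has the following property. Let $s\in[-\frac1{20},\frac1{20}]$, and for $\eta\in\C$ put
\[
 \psi_\eta(u)=\chi(u)\,\ee\bigl((su+\eta u')/b\bigr)\qquad(u\in\Z[\beta]).
\]
Then there is an additive function $f_1^\eta$ of the subintervals of $I$ with endpoints in $V$,
polynomial in $\eta$, such that:
\begin{enumerate}
\item $f_1^\eta(I)=1$, and $M(f_1^\eta)\le C$ for $|\eta|\le c_1$;
\item if $f_n^\eta$ is defined by \eqref{eq:W1} and \eqref{eq:W2} with the character $\psi_\eta$, then
for $K=J$ and every $n\ge1$ the left side of \eqref{eq:W3} vanishes to order at least $\nu$ at $\eta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the wave of Lemma~\ref{lem:run}. For $(t,\eta)$ near $(0,0)$, extend $f_0$ holomorphically
to an element of $E(\psi)$, where $\psi(u)=\chi(u)\ee(tu+\eta u'/b)$. For large $n$ its iterates satisfy
\[
 f_{n+1}=B_{w_n+b^{n+1}t+\eta b_1^n}f_n .
\]
For fixed real $t$ we regard their values as elements of the algebra $\C[\eta]/(\eta^\nu)$, with the
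submultiplicative norms $\|\sum a_j\eta^j\|_R=\sum|a_j|R^j$. Let $Q_n(R)$ be the maximum of
$\|f_n(K)/f_n(I)\|_R$ over $K\subset I$, with $Q_n(R)=\infty$ if $f_n(I)$ is not invertible.
We claim that
\begin{equation}\label{eq:cone}
 |w_n+b^{n+1}t|\le0.6,\quad R\rho^n\le c_1,\quad Q_n(R)\le\beta^{2/3}
 \quad\Longrightarrow\quad Q_{n+1}(R)\le C .
\end{equation}
Indeed, decompose $bK$ as in Lemma~\ref{lem:step}. Each term of the geometric sum is within $Cc_1$ in
norm of its value at $\eta=0$. The two incomplete pieces contribute at most $C\beta^{2/3}$ to
$f_{n+1}(K)/f_n(I)$. So this quotient has norm at most $C\beta$. For $K=I$ it is within
$Cc_1\beta+C\beta^{2/3}\le\beta/4$ of the scalar $\beta\sinc(w_n+b^{n+1}t)\ge\beta/2$, and so it has an
inverse of norm at most $4/\beta$. This proves \eqref{eq:cone}.

Choose $n_0$ beyond which the conclusions of Lemma~\ref{lem:run} hold. By continuity there are
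$t_0>0$ and $0<R_{n_0}\le c_1$ such that $Q_{n_0}(R_{n_0})\le\beta^{2/3}$ for $|t|\le t_0$. Put
\[
 R_{n+1}=\min\{\rho^{-2}R_n,\ c_1\rho^{-n-1}\}.
\]
Passing from $R_n$ to $R_{n+1}$ multiplies norms by at most $\rho^{-2\nu}\le\beta^{1/2}$.
So \eqref{eq:cone} can be iterated as long as $|b^{n+1}t|\le\frac1{20}$.

Fix $m\ge n_0$ so large that $R_m=c_1\rho^{-m}$ and $\beta^{-m-1}\le t_0$.
For $t=b^{-m-1}s$ we obtain $Q_{m+1}(c_1\rho^{-m})\le C$. Now shift the index by $m$ and take
$b_1^m\eta$ as the new variable $\eta$. Let $f_1^\eta$ be the polynomial of degree less than $\nu$ that
represents the former $f_{m+1}/f_{m+1}(I)$. Then (1) holds. The equations \eqref{eq:W3} are linear, so
they remain true modulo $\eta^\nu$, which is~(2).
\end{proof}

We keep this $\chi$ and write $x_n(s)=x_n+b^{n-1}s$. For $\eta_0\in\C$ with $|\eta_0|=c_1/3$ we put
\[
 \delta_0=1,\qquad \delta_n=|\im(\eta_0b_1^n)|\quad(n\ge1).
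\]

\begin{lemma}\label{lem:zeros}
There is an absolute constant $0<c_2<\frac1{20}$ with the following property.
Let $|s|\le\frac1{20}$ and $N\ge2$. Let $w_n$ be real numbers with $w_n/b\equiv x_n(s)\pmod1$, such that
\begin{equation}\label{eq:path}
 1+|w_n|\le c_2\beta\,\delta_{n-1}\delta_n\quad(1\le n<N),\qquad \sum_{n\ge N}|w_n|\le c_1 .
\end{equation}
Then
\[
 \nu\le C\Bigl(h+\sum_{1\le n<N}\log\frac1{\delta_n}\Bigr).
\]
\end{lemma}

\begin{proof}
The functions of Lemma~\ref{lem:jet} satisfy $f^\eta_{n+1}=B_{w_n+\eta b_1^n}f_n^\eta$.
For $|\eta|\le c_1$, Lemma~\ref{lem:tail} applies from time $N$ on, with $\Sigma\le2h$.
So $\beta^{-n}f_n^\eta(K)$ converges boundedly to $a(\eta)|K|$ for some function $a$.
The left side of \eqref{eq:W3} with $K=J$, divided by $\beta^n$, converges boundedly to $r|J|a(\eta)$.
By Vitali's theorem, $a$ is holomorphic for $|\eta|<c_1$ and vanishes to order at least $\nu$ at $0$.

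Put $\Pi=\beta^{-1}\prod_{1\le n<N}(1+|w_n|)^{-1}$. By \eqref{eq:upper} and Lemma~\ref{lem:tail},
\[
 |a(\eta)|\le C^Ne^{Ch}\,\Pi\qquad(|\eta|\le c_1).
\]
At $\eta=\eta_0$, the number $w_n+\eta_0b_1^n$ is at distance at least $\delta_n$ from $\Z$.
If $c_2$ is small, \eqref{eq:path} allows us to apply \eqref{eq:lower} inductively for $1\le n<N$,
keeping $M_n\le CF_n/\delta_{n-1}$. In particular $M_N\le Cc_2\beta F_N$, so the last part of
Lemma~\ref{lem:tail} applies too. Hence
\[
 |a(\eta_0)|\ge c^Ne^{-Ch}\,\Pi\prod_{1\le n<N}\delta_n .
\]
Schwarz's lemma gives $|a(\eta_0)|\le3^{-\nu}\sup|a|$. We take logarithms, and use
$\delta_n\le\frac13$ for $n\ge1$ to absorb the term $CN$.
\end{proof}

It remains to satisfy \eqref{eq:path} with $N$ not too large.

\begin{lemma}\label{lem:land}
Let $m\ge1$ and suppose that $\|x_n(s)\|\le\kappa$ for $m\le n<m+d$. Then there are $y\in[-\kappa,\kappa]$
and real numbers $w_n$, $n\ge m$, such that
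\[
 w_n/b\equiv x_n(s+b^{1-m}y)\pmod1,\qquad |w_n|\le\beta\kappa(12h)^de^{-(n-m)/(3h)} .
\]
\end{lemma}

\begin{proof}
Let $(\xi_i)_{i\ge0}$ solve $(S-b)G(S)\xi=0$, with $\xi_i\equiv x_{m+i}(s)$ and $|\xi_i|\le\kappa$ for
$i<d$. The recurrence is monic with integer coefficients, so the congruence holds for all $i$.
Put $y=-(G(S)\xi)_0/G(b)$ and $z_i=\xi_i+b^iy$. Then $|y|\le2^d\beta^{1-d}\kappa\le\kappa$,
$G(S)z=0$, and $|z_i|\le2\kappa$ for $i\le d-2$. Therefore
\[
 \sum_{i\ge0}z_iX^i=\frac{Q(X)}{\prod_j(1-b_jX)},
\]
where $\deg Q\le d-2$ and the moduli of the coefficients of $Q$ have sum at most $4^d\kappa$.
On the circle $|X|=1+1/(2h)\ge e^{1/(3h)}$, each factor of the denominator has modulus at least
$1/(2h)$, so the function is bounded by $(12h)^d\kappa$. We apply Cauchy's estimate and put
$w_{m+i}=bz_i$.
\end{proof}

This suffices when $h$ is moderate. When a conjugate is very close to the unit circle, we first make
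$d$ consecutive values $\|x_n(s)\|$ extremely small, using a Riesz product.

\begin{lemma}\label{lem:steer}
If $h>\lambda^{20}$, the hypotheses of Lemma~\ref{lem:zeros} can be satisfied with $N\le2\lambda^{18}$
and with $\delta_n\ge c/N$ for all $n<N$.
\end{lemma}

\begin{proof}
Put $p=\lceil\lambda^2\rceil+2$, $q=\lceil\lambda^{16}\rceil$ and $N=pq+2$. Divide $\{2,\dots,N-1\}$ into
$q$ blocks of $p$ consecutive integers. Since $\rho^N\ge\frac12$, a uniformly random argument of
$\eta_0$ gives $\delta_n\le\varepsilon$ with probability at most $C\varepsilon$, for each $n<N$.
By the union bound and Markov's inequality, we can choose $\eta_0$ such that $\delta_n\ge c/N$ for all
$n<N$, and such that at least half of the blocks are \emph{wide}, meaning that
$\delta_{n-1},\delta_n\ge c/p$ for all $n$ in the block.

For $1\le n<N$ put $\alpha_n=c_2\delta_{n-1}\delta_n/3$ and $L_n=\lceil\lambda^4\alpha_n^{-2}\rceil$.
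Then $\alpha_n\ge3/\beta$ and $L_n\le\beta/8$, and $L_n\le C\lambda^{12}$ in wide blocks. Put also
\[
 \kappa=e^{-3\lambda^2},\qquad L=\lceil\kappa^{-3}\rceil,\qquad H=(2L+1)^d\le e^{\lambda^3}.
\]
By \eqref{eq:liouville} we have $(12h)^d\le e^{\lambda^2}$.

Let $g_n$ be the multiple of $\cos^{2L_n}(\pi x)$ with mean $1$. It is a trigonometric polynomial of
degree $L_n$, and
\[
 0\le\hat g_n(k)\le\frac{L_n}{L_n+1}\quad(k\ne0),\qquad g_n(x)\le(2L_n+1)e^{-L_n\|x\|^2}.
\]
Let $\varphi$ be the multiple of $\sinc^{2L_1}$ with integral $1$. Its Fourier transform is supported in
$[-L_1,L_1]$, and $\varphi(s)\le C\beta e^{-\lambda^4}\sinc^2s$ for $|s|\ge\alpha_1$. Consider
\[
 d\mu(s)=\varphi(s)\prod_{n=2}^{N-1}g_n(x_n(s))\,ds .
\]
For integers $|k_n|\le\beta/4$, not all zero, the top term dominates and
\begin{equation}\label{eq:lac}
 \Bigl|\sum_{n=2}^{N-1}k_nb^{n-1}\Bigr|\ge\beta/2 .
\end{equation}
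Hence $\mu$ has total mass $1$. The same holds if one factor $g_n$ is omitted, or if $\varphi$ is
replaced by $\sinc^2$. So, outside a set of $\mu$-measure at most $CN\beta e^{-\lambda^4}\le1/(8H)$,
\begin{equation}\label{eq:small}
 |s|\le\alpha_1\qquad\text{and}\qquad\|x_n(s)\|\le\alpha_n\quad(2\le n<N).
\end{equation}

Let $W(s)=\prod_{n=N}^{N+d-1}\cos^{2L}(\pi x_n(s))$. As a trigonometric polynomial in these $d$ values
$x_n(s)$, it has non-negative coefficients $\hat W$ with sum $1$, and its constant coefficient is at
least $1/H$. Expanding, we get
\[
 \int W\,d\mu=\sum_{k_2,\dots,k_{N+d-1}}\hat W(k_N,\dots,k_{N+d-1})\,
 \chi(b\omega)\,\hat\varphi(\omega)\prod_{n=2}^{N-1}\hat g_n(k_n),
\]
where $\omega=\sum_{n=2}^{N+d-1}k_nb^{n-1}$.
The terms with $\omega=0$ are non-negative and contribute at least $1/H$.

Every other non-zero term has $0<|\omega|\le L_1$. By \eqref{eq:lac}, there is at most one such term for
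each $(k_N,\dots,k_{N+d-1})$. We claim that it has a non-zero $k_n$ in every block.
Suppose that $k_n=0$ on the block $m\le n<m+p$. Then
\[
 \omega=b^{m+p-1}u+\sum_{n<m}k_nb^{n-1},\qquad\text{where}\quad u=\sum_{n\ge m+p}k_nb^{n-m-p}.
\]
If $u=0$, this contradicts \eqref{eq:lac}. Otherwise $u$ is a non-zero algebraic integer whose other
conjugates have modulus at most $hL\le e^{10\lambda^2}$. So
$|u|\ge e^{-10d\lambda^2}\ge\beta^{-\lambda^2}$, and $|\omega|\ge\beta^{m+1}-\beta^{m-1}>L_1$.
This proves the claim.

Counting only the wide blocks, we see that these terms contribute at most
$(1-c\lambda^{-12})^{q/2}\le1/(2H)$ in modulus. Thus $\int W\,d\mu\ge1/(2H)$.
Now $W\le1$, and $W\le e^{-L\kappa^2}\le1/(4H)$ unless
\begin{equation}\label{eq:tiny}
 \|x_n(s)\|\le\kappa\quad(N\le n<N+d).
\end{equation}
So \eqref{eq:tiny} has $\mu$-measure at least $1/(4H)$, and some $s$ satisfies both \eqref{eq:small} and
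\eqref{eq:tiny}.

Apply Lemma~\ref{lem:land} with $m=N$, and replace $s$ by $s+b^{1-N}y$. Then $|s|\le\frac1{20}$ and
$\sum_{n\ge N}|w_n|\le4h\beta\kappa(12h)^d\le c_1$. For $1\le n<N$ we have
$\|x_n(s)\|\le\alpha_n+\kappa+1/\beta\le2\alpha_n$. So we can choose $w_n$ with
$1+|w_n|\le3\beta\alpha_n$, which is \eqref{eq:path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coin}]
Suppose that (C) fails. If $h>\lambda^{20}$, then Lemmas~\ref{lem:zeros} and~\ref{lem:steer} give
$\nu\le C(h+N\log N)\le Ch$. This contradicts \eqref{eq:nu}.

Let $h\le\lambda^{20}$. Apply Lemma~\ref{lem:land} with $s=0$, $m=1$ and $\kappa=1/\beta$, and then take
$s=y$. We obtain $|w_n|\le(12h)^de^{-(n-1)/(3h)}$. The second condition in \eqref{eq:path} therefore
holds for some $N\le Chd\log\lambda$. By the union bound, the argument of $\eta_0$ can be chosen so that
$\delta_n\ge c\rho^N/N$ for all $n<N$. By \eqref{eq:nu},
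\[
 \log(1+|w_n|)+\log(1/\delta_n)\le Cd\log^2\lambda\qquad(1\le n<N).
\]
As $d\le\lambda^{1/3}$, the first condition in \eqref{eq:path} holds as well.
Lemma~\ref{lem:zeros} gives $\nu\le Chd^2\log^3\lambda$. Together with \eqref{eq:nu}, this yields
$\lambda\le C\lambda^{2/3}\log^4\lambda$, which is false if $C_0$ is large.

So (C) holds, and by Lemma~\ref{lem:markov} it holds for every real $l$. Shrinking an interval once for
each element of $U$, we find an interval $J_0\subset I$ and an integer $n_0$ such that
\begin{equation}\label{eq:sync}
 T^{n_0}(y+v)=T^{n_0}y\qquad(y\in J_0,\ v\in U).
\end{equation}
By Lemma~\ref{lem:cyl}, almost every $x$ has $T^nx\in J_0$ for some $n\ge n(u)$.
The theorem follows from \eqref{eq:U} and \eqref{eq:sync}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
Fix $t\in\R$ and let $z\in\R^{d-1}$. Since $\Lambda$ is a lattice, for each $n$ there is $v\in\Z[\beta]$
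such that $(v,\Phi(v))$ is at bounded distance from $(-b^{-n}t,\Phi(b^{-n})z)$.
After adding a bounded integer to $v$, we have $y=b^{-n}t+v\in I$. Then $T^ny=t+u$ with $u\in\Z[\beta]$.
A past of $t+u$ through $y$ gives a point of $\RR_t(u)$ within $O(\rho^n)$ of $\Phi(b^nv)$, and hence of
$z$. The tiles are compact and locally finite, so they cover $z$.

Now let $z\in\RR_t(u)\cap\RR_t(\tilde u)$ with $u\ne\tilde u$. Let $(x_k)$ and $(\tilde x_k)$ be
corresponding pasts of $t+u$ and $t+\tilde u$, with digits $a_k$ and $\tilde a_k$.
Since $\beta$ is a unit, $\tilde x_k-x_k\in\Z[\beta]$. Comparing the two series for $z$, we get
\[
 \Phi(\tilde x_k-x_k)=\sum_{j\ge1}(a_{k+j}-\tilde a_{k+j})\Phi(b^{j-1}).
\]
Thus $\tilde x_k-x_k\in U$. Since $x_0\ne\tilde x_0$, \eqref{eq:sync} shows that $x_k\notin J_0$ for all
$k\ge n_0$. A cylinder of rank $k-n_0$ contains a bounded number of points of $T^{-k}(t+u)$.
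So, by Lemma~\ref{lem:cyl}, there are $o(\beta^k)$ possibilities for $x_k$.
Each confines $z$ to a translate of $\Phi(b^k)\DD(x_k)$, whose volume is $O(\beta^{-k})$.
Hence the intersection is a null set.

The last assertion holds because there are finitely many Pisot numbers of a given degree below a
given bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
We have $(t,-z)+(u,\Phi(u))\in\widehat X$ if and only if $t+u\in I$ and $z\in\RR_t(u)$.
So the first claim follows from Theorem~\ref{thm:tiling} and Fubini's theorem.

A two-sided orbit consists of a point $x$ and one of its pasts, and thus gives a point
$(x,-y)\in\widehat X$. If $a$ is the digit of $x$, the shifted orbit gives
$(bx,-\Phi(b)y)-(a,\Phi(a))$. So the resulting map onto $\R^d/\Lambda$ carries the shift to
multiplication by $b$. If two orbits with the same image differ at time $n$, then the $n$th iterate of
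that image has two representatives in $\widehat X$. This happens only on a null set.
\end{proof}

\section{Open Problems}\label{sect:problems}

\begin{problem}
Does Theorem~\ref{thm:coin} hold for every Pisot number $\beta>2$, or at least above a bound
independent of the degree? By \cite{Hej}, no such bound can be smaller than~$2$.
\end{problem}

\begin{problem}
Determine all cubic and quartic Pisot units $\beta$, signs and parameters $l$ for which \eqref{eq:T}
does not induce a tiling.
\end{problem}

\begin{problem}
Replace $[l,l+1)$ by a fixed finite union of intervals that is a fundamental domain of $\Z$.
Does $x\mapsto\pm\beta x\bmod1$ on this set induce a tiling for all but finitely many Pisot units of
each degree?
\end{problem}

\end{document}
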